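\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{conjecture}[teo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Supp}{Supp}

\title{Optimal denominators in the canonical bundle formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

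\begin{document}

\begin{abstract}
Let $M_Z$ be the moduli part of an lc-trivial fibration whose general fibre
has dimension $d$, effective boundary and Cartier index $r$.
For every $d$ and every sufficiently large $r$ we determine which denominators
occur in $M_Z$, and hence the smallest integer $N_d(r)$ that clears them for
all such fibrations. All of them are realised by families with toric fibres.
In particular $\log N_d(r)\sim 2r^{2^d-1}$.
This extends to every dimension, in optimal form, the bounds obtained by Floris
for fibrations in rational curves.
\end{abstract}

\maketitle

\section{Introduction}
When the fibres of a morphism are log Calabi--Yau, the canonical bundle formula
expresses the log canonical divisor of the total space through an adjoint divisor
on the base. To pass effective statements through the formula one has to control
the denominators of that divisor. The model is Kodaira's formula for elliptic
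surfaces, whose moduli part becomes integral after multiplication by $12$.

Let $f\colon (X,B)\to Z$ be an lc-trivial fibration with fibres of dimension $d$.
We always assume that $B$ is effective over the generic point of $Z$.
If $r$ is the Cartier index of the fibre, the formula \cite{Amb04} is
\begin{equation}\label{cbf}
K_X+B+\frac1r(\varphi)=f^*(K_Z+B_Z+M_Z),
\end{equation}
where $\varphi$ is a rational function, $B_Z$ is the discriminant and $M_Z$ is the
moduli part. We say that $f$ has \emph{type} $(d,r)$.

\begin{conjecture}[Prokhorov--Shokurov, {\cite[Conjecture 7.13]{PS}}]\label{conj}
A multiple of the moduli part, depending only on $\dim X$ and on the horizontal
coefficients of $B$, is base point free on a birational model of $Z$.
\end{conjecture}

The case $d=1$ is proved in \cite{PS}, and semiampleness with no bound on the
multiple is proved in \cite{BFMT}. The multiple in the conjecture must at least
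clear the denominators of $M_Z$. For a prime divisor $P\subset Z$ let $l_P$ be the
least positive integer such that $rl_P\mult_PM_Z\in\Z$. Let $N_d(r)$ be the least
positive integer such that $N_d(r)M_Z$ is integral for every formula \eqref{cbf}
of type $(d,r)$. Improving a bound of Todorov \cite{Tod}, Floris proved the following.

\begin{teo}[Floris, \cite{Flo13}]\label{floris}
If the general fibre is a rational curve, then $l_P\le 2r$ for every $P$, and
$r\lcm(1,\dots,2r)M_Z$ is integral. No integer bounded by a polynomial in $r$
clears the denominators for all these fibrations.
\end{teo}

She asks for the best possible global bound, and she points to fibres of higher
dimension as the next case. For such fibres the denominators were bounded in terms
of a Betti number in \cite{FM,Flo14}, and in terms of $d$ and $r$ for fibres of Fano
type in \cite[Proposition 6.3]{Bir19}. The existence of $N_d(r)$ in general was
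proved recently by OpenAI \cite{OAIc} and by Hu, Liu and Shen
\cite[Theorem 1.6]{HLS}. These results do not determine $N_d(r)$ or its growth in $r$.

In this paper we solve the problem in every dimension for large $r$. Set
$$u_1=r,\qquad u_{i+1}=u_i(u_i+1),\qquad L_d(r)=\frac{u_d(2u_d-1)}{r}.$$
Thus $L_1(r)=2r-1$, and $L_d(r)\sim 2r^{2^d-1}$ as $r\to\infty$.

\begin{defi}\label{adm}
Let $w=(w_1,\dots,w_{e+1})$, with $1\le e\le d$, be a vector of positive integers
without common factor, and let $|w|=\sum w_i$. We write $w\in\cW_d(r)$ if, inside the
hyperplane
\begin{equation}\label{hyp}
w_1\alpha_1+\dots+w_{e+1}\alpha_{e+1}=r|w|,
\end{equation}
the point $(r,\dots,r)$ is interior to the convex hull of the non-negative integer
solutions $\alpha$.
\end{defi}

Our local result describes the whole set of denominators.

\begin{teo}\label{local}
For every $d\ge1$ there is an integer $r_0(d)$ such that the following holds for
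$r\ge r_0(d)$.
\begin{enumerate}
\item A positive integer occurs as $l_P$ for an lc-trivial fibration of type $(d,r)$
if and only if it divides $|w|$ for some $w\in\cW_d(r)$.
\item The largest integer that occurs is $L_d(r)$.
\item Given $\varepsilon>0$, if $r$ is large in terms of $d$ and $\varepsilon$, then
every positive integer $l\le(1-\varepsilon)L_d(r)$ occurs.
\end{enumerate}
\end{teo}

Our main theorem is the global one.

\begin{teo}\label{global}
Let $d\ge1$.
\begin{enumerate}
\item For $r\ge r_0(d)$ we have
$$N_d(r)=r\cdot\lcm\{|w| : w\in\cW_d(r)\},$$
and this integer divides $r\lcm(1,\dots,L_d(r))$.
\item For every $r\ge4$ there is an lc-trivial fibration of type $(d,r)$ over $\PP^1$
such that every integer $V$ with $VM_Z$ integral is divisible by
$$r\cdot\lcm\{l : 1\le l\le(1-1/r)^2L_d(r)\}.$$
\item As $r\to\infty$ we have $\log N_d(r)\sim 2r^{2^d-1}$.
\item For $r$ large, $N_2(r)/r$ is the least common multiple of the integers
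$rb+(r+1)b'$, where $b,b'$ are coprime, $1\le b\le r(r+1)$ and $1\le b'\le r^2$.
\end{enumerate}
\end{teo}

The quadratic local bound and the exponential global bound of Theorem \ref{floris}
are therefore the first row of the following table, in which $r$ is large.

\begin{center}
\begin{tabular}{c|c|c}
$d$ & largest denominator in $M_Z$ & $\log N_d(r)$\\ \hline
$1$ & $r(2r-1)$ & $\sim 2r$\\
$2$ & $(r^2+r)(2r^2+2r-1)$ & $\sim 2r^3$\\
$3$ & $u_3(2u_3-1)\sim 2r^8$ & $\sim 2r^7$\\
$4$ & $u_4(2u_4-1)\sim 2r^{16}$ & $\sim 2r^{15}$
\end{tabular}
\end{center}

A lower bound on $r$ is necessary: $\cW_1(1)=\{(1,1)\}$, whereas elliptic surfaces
require the integer $12$. Our $r_0(d)$ is not explicit, and we do not determine
$N_d(r)$ below it. We prove nothing about base point freeness, except that
Theorem \ref{global} bounds the multiple in Conjecture \ref{conj} from below.

The main step is Theorem \ref{dicho}: every $l_P$ larger than a constant times
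$r^{2^d-2}$ has a toric origin. Such an $l_P$ comes from a large cyclic group acting on
a klt Calabi--Yau pair with ample boundary. The function field of this pair has
generators of small degree, while non-constant invariant functions have large degree.
Comparing the two through logarithmic derivatives, we find that the generators are
monomials on a torus. To treat fibres that are not of Fano type we use two results
from recent preprints, stated in Theorem \ref{recent}. They enter only in
Proposition \ref{rough}.

Several ingredients have precedents. The volume bound in Corollary \ref{small}(1) is
not new: the optimal exponent was obtained by Jiang and Zou \cite{JZ} in dimension
three and by Bie, Du and Yu \cite{BDY} in general. We need the finer
Proposition \ref{box}, which we prove by the strategy, used in \cite{JZ}, of bounding
thresholds on the fibres of a fibration. Moraga \cite{Mor} showed that large abelian
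groups of full rank force toric structures; our groups are cyclic. The lattice point
argument of Lemma \ref{sylv} follows \cite{Pik,Ave,AKN,Zou}, and the analogous problem
for $r=1$ is studied in \cite{Liu}. The numbers $u_i$ and the weighted projective spaces
in our examples appear in \cite{Amb16}. The extremal example is modelled on those of
\cite{ETW} and \cite{Flo13}.

\section{Notations and preliminaries}
\subsection{Notations, definitions and known results}
Varieties are quasi-projective over $\C$. We follow \cite{KM} for pairs and \cite{BZ}
for generalised pairs, and we use \cite{BCHM} freely. The letters $C,c$ denote positive
constants that may change from line to line. They depend only on the dimension, and on
$p$ when this integer is present. \textbf{They never depend on $r$.}

We write $(h)=(h)_0-(h)_\infty$ for the divisor of a rational function or form.
We write $D\preceq D'$ if $D'-D$ is $\Q$-linearly equivalent to an effective divisor.
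Intersection numbers of nef divisors are monotone for $\preceq$. If $\pi\colon Y\to X$
is projective and birational, $N$ is nef and $D$ is $\Q$-Cartier, the negativity lemma gives
\begin{equation}\label{neg}
\pi_*N\preceq D\ \Longrightarrow\ N\preceq\pi^*D .
\end{equation}

\begin{defi}
An \emph{lc-trivial fibration of type $(d,r)$} is a contraction $f\colon X\to Z$ of
normal varieties, of relative dimension $d$, together with a $\Q$-divisor $B$ such that:
\begin{enumerate}
\item $K_X+B+\frac1r(\varphi)=f^*D$ for some $\varphi\in\C(X)^*$ and some $\Q$-Cartier $D$;
\item over the generic point of $Z$, the divisor $B$ is effective and $(X,B)$ is lc.
\end{enumerate}
If $\gamma_P$ is the log canonical threshold of $f^*P$ over the generic point of $P$,
then $B_Z=\sum(1-\gamma_P)P$ and $M_Z=D-K_Z-B_Z$.
\end{defi}

We do not require $r$ to be minimal. It is minimal in all our examples, so the
theorems hold with either convention. Changing $\varphi$ adds to $M_Z$ an arbitrary
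divisor of the form $\frac1r(h)$. Hence $l_P$ does not depend on $\varphi$, and
\begin{equation}\label{Nlcm}
N_d(r)=r\cdot\lcm\{l_P\},
\end{equation}
where $f$ runs over the fibrations of type $(d,r)$ and $P$ over the prime divisors of
their bases.

\begin{teo}\label{known}\leavevmode
\begin{enumerate}
\item \cite[Theorem 0.2]{Amb04} If the generic fibre is klt, the moduli parts on the
birational models of $Z$ form a b-nef $\Q$-Cartier b-divisor.
\item \cite[Theorem 1.3]{HMX}, \cite[Theorem 1.3]{BZ} Let $(Y,\Delta+M)$ be a projective
generalised lc pair such that the coefficients of $\Delta$ lie in a DCC set, $pM$ is
b-Cartier and $K_Y+\Delta+M$ is big. Then $|\lfloor m(K_Y+\Delta+M)\rfloor|$ is
birational for some $m$ depending only on $\dim Y$, $p$ and the set.
\item \cite[Theorem 1.1]{Bir21} The $\varepsilon$-lc Fano varieties of given dimension
form a bounded family.
\item \cite[Corollary 1.2]{Bir23} The base of a $\Q$-factorial $\varepsilon$-lc Mori fibre
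space is $\delta$-lc, where $\delta>0$ depends only on $\varepsilon$ and the dimension.
\item \cite{Bir22}, \cite[Theorem 1.1]{BQ} Let $X\to Z$ be a contraction of relative
dimension $d$, and let $(X,B)$ be lc with $B\ge0$ and $K_X+B\sim_{\Q,Z}0$. If $S$ is the
normalisation of a horizontal component of $\lfloor B\rfloor$, the finite part of the
Stein factorisation of $S\to Z$ has degree at most $C$.
\end{enumerate}
\end{teo}

\begin{teo}\label{recent}\leavevmode
\begin{enumerate}
\item \cite{OAIa,OAIb} A projective klt pair with rational boundary and pseudo-effective
log canonical divisor has a good minimal model. By \cite[Theorem 2.12]{HX} the same holds
over a base.
\item \cite{OAIc}, \cite[Theorems 1.6 and 1.8]{HLS} For every $d$ there is an integer $p$
with the following property. Consider an lc-trivial fibration of relative dimension at
most $d$ whose generic fibre is klt with zero boundary, and write \eqref{cbf} with the
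Cartier index of that fibre. Then $p$ times the moduli b-divisor is b-Cartier.
\end{enumerate}
\end{teo}

\subsection{Reduction to a curve}\label{curve}
For a non-zero rational $r$-canonical form $\omega$ on $X$ and a prime divisor $E$ over $X$, set
$$a_\omega(E)=1+\tfrac1r\ord_E\omega .$$
This is the log discrepancy of $E$ for $(X,-\frac1r(\omega))$.

Cutting $Z$ by general hyperplanes does not change $l_P$ (see \cite{Flo13}). So assume
that $Z$ is a smooth curve and that $P=o$ is a point, and write $l=l_o$. We shrink $Z$
around $o$ freely, and we choose a function $t$ with $(t)=o$. Write $K_X=(\theta)$ and
$\omega=\varphi\theta^{r}$. If $D=\delta o$, the log discrepancy of $E$ for
$(X,B+\gamma f^*o)$ is $a_\omega(E)-(\delta+\gamma)\ord_Et$. Therefore $\delta+\gamma_o$
is equal to
\begin{equation}\label{nu}
\nu=\min_{E\text{ over }o}\frac{a_\omega(E)}{\ord_Et}.
\end{equation}
Thus $\mult_oM_Z\equiv\nu \pmod\Z$, and \emph{$l$ is the denominator of $r\nu$}.
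The minimum \eqref{nu} does not change when $\omega$ and $t$ are pulled back by a
dominant generically finite map.

\begin{lem}\label{dlt}
After replacing $X$ birationally over $Z$, we may assume that
$B=-\frac1r(\omega)+\nu f^*o$, that $B\ge0$, that $(X,B)$ is $\Q$-factorial dlt, and that
$\lfloor B\rfloor$ has a component over $o$.
\end{lem}
\begin{proof}
This is standard, compare \cite{FG}. Take a log resolution $Y\to X$ on which \eqref{nu}
is attained. On $Y$ write $-\frac1r(\omega)+\nu(t)=B^+-B^-$, with $B^\pm$ effective and
without common components. Then $K_Y+B^+\sim_\Q B^-$. Run an MMP for this divisor over
$Z$, with scaling of an ample divisor. It contracts only components of $B^-$. The
horizontal ones are exceptional over $X$, so they are contracted after finitely many
steps. What remains of $B^-$ lies over $o$ and misses a component of the fibre, so it is
contracted by \cite[Theorem 3.4]{Bir12}.
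\end{proof}

\subsection{A useful result on forms on a torus}
Let $T$ be a torus with character lattice $\Lambda\cong\Z^d$ and coordinates
$x_1,\dots,x_d$, and let $\Omega=d\log x_1\wedge\dots\wedge d\log x_d$. For a divisorial
valuation $\ord_E$ of $\C(T)$ define $v_E\in\Lambda^\vee$ by
$\langle m,v_E\rangle=\ord_Ex^m$. A wedge product of logarithmic differentials has at most
simple poles. In particular $a_\Omega(E):=1+\ord_E\Omega\ge0$.

\begin{lem}\label{deriv}
Let $g$ be a Laurent polynomial with set of exponents $\cA\subset\Lambda$, and let
$\omega=\Omega^r/g$. Suppose that for each $m\in\cA$ some polynomial of degree at most $j$
vanishes on $\cA\setminus\{m\}$ but not at $m$. Then for all $E$ and all $m\in\cA$
$$\langle m,v_E\rangle\ \ge\ \ord_Eg-j\,a_\Omega(E)=(r-j)a_\Omega(E)-r\,a_\omega(E).$$
\end{lem}
\begin{proof}
Let $\xi_i=x_i\partial/\partial x_i$. For $h\ne0$, the form $(\xi_ih/h)\Omega$ is obtained
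from $\Omega$ by replacing $d\log x_i$ with $d\log h$. Hence
$\ord_E\xi_ih\ge\ord_Eh-a_\Omega(E)$. By hypothesis, $x^m$ is obtained from $g$ by applying
a polynomial of degree at most $j$ in the $\xi_i$.
\end{proof}

\subsection{Calabi--Yau pairs with big boundary}
Let $\cF(d,p,r)$ be the class of $d$-dimensional projective generalised klt pairs
$(X,B+M)$ such that $B$ is effective and big, $K_X+B+M\sim_\Q0$, the b-divisor $pM$ is
b-Cartier, and all the generalised log discrepancies $a(E)$ lie in $\frac1r\Z$. Then
$a(E)\ge 1/r$, the divisor $rB$ is integral, and $\lceil B\rceil\le rB$. These conditions
pass to birational contractions, which do not change the $a(E)$, and to general fibres
of contractions.

\begin{oss}\label{absorb}
The nef part can be absorbed in a big boundary. Assume that $X$ is $\Q$-factorial. On a
resolution $\pi$ where $M$ descends, write $\pi^*B\sim_\Q A+N$ with $A$ ample and $N\ge0$.
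Then replace $\eta\pi^*B+M$ by $\eta N+A'$, where $A'\sim_\Q\eta A+M$ is general. For small
$\eta>0$ this preserves the klt property. In particular the varieties in $\cF(d,p,r)$ are
of Fano type. So $B$ has an ample model, which belongs to $\cF(d,p,r)$.
\end{oss}

\begin{lem}\label{ample}
Let $Y\to Z$ be a contraction, where $Y$ is smooth of dimension $n\ge1$ and $Z$ is a point
or a curve. Let $M$ be nef over $Z$ with $pM$ Cartier, and let $\Delta$ be a reduced simple
normal crossing divisor, big over $Z$. Let $B_Y$ be supported in $\Delta$, with coefficients
less than $1$ and $K_Y+B_Y+M\sim_{\Q,Z}0$. Then $\Delta-B_Y$ has an ample model $V$ over $Z$,
and $(V,\Delta_V+M)$ is generalised lc. Moreover $H=\Delta_V-B_V$ satisfies
$H^{n-1}\cdot S\ge c$ for every component $S$ of $\Delta_V$ that maps to a point of $Z$.
\end{lem}
\begin{proof}
The divisor $H_Y=\Delta-B_Y\sim_{\Q,Z}K_Y+\Delta+M$ is effective with support $\Delta$, so it
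is big over $Z$. For small $\eta>0$ the boundary $\Delta-\eta H_Y$ is klt, and
$K_Y+\Delta-\eta H_Y+M\sim_{\Q,Z}(1-\eta)H_Y$. So $V$ exists by \cite[Lemma 4.4]{BZ}. The
birational contraction $Y\dashrightarrow V$ is $(K_Y+\Delta+M)$-non-positive, hence
$(V,\Delta_V+M)$ is generalised lc. By \cite[Proposition 4.9]{BZ}, adjunction to the
normalisation of $S$ gives a generalised lc pair with coefficients in a fixed DCC set. Its
log canonical class is the restriction of $H$, so Theorem \ref{known}(2) bounds
$H^{n-1}\cdot S$ from below.
\end{proof}

\begin{lem}\label{orders}
Let $(X,B+M)\in\cF(d,p,r)$ with $d\ge1$, let $h\in\C(X)^*$, and let $E$ be a prime divisor
over $X$.
\begin{enumerate}
\item If $B$ is ample and $(h)_\infty\preceq krB$ with $k\ge1$, then
$\ord_Eh\le Ck^dr\vol(rB)\,a(E)$.
\item If $(h)+nB\ge0$ with $n>0$, then $\frac1n\ord_Eh\le C\vol(rB)\,a(E)$.
\end{enumerate}
\end{lem}
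\begin{proof}
(1) Let $Y\to X$ be a log resolution of $\Supp B\cup\Supp(h)$ on which $M$ descends, and let
$B_Y$ be the crepant boundary. Let $\Delta$ be the reduced divisor formed by the exceptional
divisors and the strict transform of $\Supp B\cup\Supp(h)$. Apply Lemma \ref{ample}.

Take a common resolution of $Y$ and $V$ on which $h$ defines a morphism to $\PP^1$. On it,
the zero divisor $\Phi$ of $h$ and the pull-back of $H$ are nef. Their push-forwards to $X$
are $\preceq krB$ and $\le\lceil B\rceil+(h)_0+(h)_\infty\preceq3krB$ respectively.
By \eqref{neg},
$$\sum_{S\subset\Delta_V}\max(0,\ord_Sh)\,H^{d-1}\cdot S=\Phi\cdot H^{d-1}\le3^{d-1}k^d\vol(rB).$$
So $\ord_Sh\le\Theta:=Ck^d\vol(rB)$ for all $S\subset\Delta_V$. Since $a(S)\ge1/r$, on $V$ we
have $B_V+\frac1{r\Theta}(h)\le\Delta_V$. As $(V,\Delta_V+M)$ is generalised lc, we obtain
$a(E)-\frac{1}{r\Theta}\ord_Eh\ge0$.

(2) Passing to the ample model, we may assume that $B$ is ample. Let $\pi\colon Y\to X$ be a
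resolution as in (1) that contains $E$. Let $\Delta'$ be the reduced divisor formed by the
exceptional divisors and the strict transform of $\Supp B$. Then $K_Y+\Delta'+M$ is big, and
its push-forward is $\preceq rB$. By Theorem \ref{known}(2), after blowing up further, there
is a big and free divisor $N\ge0$ on $Y$, not containing $E$, with $\pi_*N\preceq CrB$. In
particular $\vol(rB)\ge c$.

Let $Q=\frac rn(h)$ on $Y$, and let
$$J=\lceil-B_Y-Q\rceil\sim_\Q K_Y+M+\{B_Y+Q\}.$$
By Kawamata--Viehweg vanishing, $h^0(J+jN)$ is a polynomial of degree $d$ in $j\ge1$. So there
are $j\le d+1$ and $g\ne0$ with $(g)+J+jN\ge0$. Since $\pi_*J\le rB$, on $X$ we have
$(g)_\infty\preceq CrB$. The coefficient at $E$ gives $\ord_Eg>\frac rn\ord_Eh-a(E)$. Now apply
(1) to $g$ and divide by $r$.
\end{proof}

\begin{lem}\label{base}
Let $X$ be a $\Q$-factorial $\varepsilon$-lc variety of Fano type of dimension $d\ge1$. There are
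a birational contraction $X\dashrightarrow X'$, with $X'$ $\Q$-factorial, and a contraction
$X'\to Z$ onto a $\delta$-lc Fano variety of positive dimension, where
$\delta=\delta(d,\varepsilon)>0$.
\end{lem}
\begin{proof}
It suffices to find an effective divisor $D$ on $X$ whose ample model is such a $Z$, and to run
a $D$-MMP. Run a $K_X$-MMP, ending with a Mori fibre space $X_1\to Z_1$. If $Z_1$ is a point,
let $D_1$ be an ample divisor on $X_1$. Otherwise $Z_1$ is $\Q$-factorial and of Fano type
\cite[Lemma 2.8]{PS}. By Theorem \ref{known}(4) and induction it carries a divisor as required,
and we let $D_1$ be its pull-back to $X_1$. In both cases, pull $D_1$ back to a common
resolution and push it forward to $X$. This does not change the section ring.
\end{proof}

We regard $H^0(X,nB)$ as a subspace of $\C(X)$. Fix local coordinates $z_1,\dots,z_d$ at a smooth
point outside $\Supp B$, and a monomial order. Then every non-zero $h\in H^0(X,nB)$ has a lowest
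monomial $z^{\alpha(h)}$.

\begin{prop}\label{box}
Let $(X,B+M)\in\cF(d,p,r)$. In any dense open subset of $X$ one can choose the point, the
coordinates and the monomial order so that
$$\alpha_i(h)\le Cn\,r^{2^{i-1}-1}\qquad(1\le i\le d)$$
for all $n\ge1$ and all non-zero $h\in H^0(X,nB)$. In particular $\vol(rB)\le Cr^{2^d-1}$.
\end{prop}
\begin{proof}
The last assertion follows from the first, because the number of exponents $\alpha(h)$ is
$h^0(X,nB)$. We argue by induction on $d$, the case $d=0$ being empty.

We may replace $X$ by a birational model in $\cF(d,p,r)$ on which the spaces $H^0(nB)$ are larger.
First pass to a small $\Q$-factorialisation. Then pass to a $\Q$-factorial terminalisation of the
variety $X$, on which the crepant boundary is at least the pull-back of $B$. Finally apply
Lemma \ref{base}. By Theorem \ref{known}(3) we obtain a contraction $\phi\colon X\to Z$, with
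$e=\dim Z\ge1$, and a very ample divisor $A$ on $Z$ with $-K_Z\cdot A^{e-1}\le C$. Let $F$ be the
fibre over a general point $z$, and let $k=d-e$. We claim that
\begin{equation}\label{mult}
\mult_FD\le Cr^{2^k-1}\quad\text{for every effective }D\sim_\Q B .
\end{equation}

Apply the inductive hypothesis and Lemma \ref{orders}(2) to a fibre that is general with respect
to $D$. We find that $(X,(1-\tau)B+\tau D+M)$ is generalised klt over the generic point of $Z$, for
a rational number $\tau=cr^{1-2^k}<1$. As in Remark \ref{absorb}, there is $\Gamma\ge\tau D$ such
that $K_X+\Gamma\sim_\Q0$ and $(X,\Gamma)$ is klt over the generic point of $Z$.

Let $\sigma\colon Z'\to Z$ be the blow-up of $z$, with exceptional divisor $E_z$ (so $E_z=z$ if
$e=1$). The canonical bundle formula for $(X,\Gamma)$ gives $K_{Z'}+\Gamma_{Z'}+M_{Z'}\sim_\Q0$.
The discriminant $\Gamma_{Z'}$ is effective away from $E_z$. Computing with the blow-up of $F$, we
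see that its coefficient at $E_z$ is at least $1-e+\tau\mult_FD$. The divisor $\sigma^*A-E_z$ is
nef, and $M_{Z'}$ is the push-forward of a nef divisor. Intersecting with $(\sigma^*A-E_z)^{e-1}$
gives $K_Z\cdot A^{e-1}+\tau\mult_FD\le0$, which is \eqref{mult}.

By induction choose a point of $F$, coordinates $z_1,\dots,z_k$ on $F$ and a monomial order. We take
the point in the given open set and in the smooth locus of $\phi$. Lift these coordinates to $X$,
and complete them with coordinates $z_{k+1},\dots,z_d$ of $Z$ at $z$. Order monomials first by the
graded lexicographic order in the last $e$ variables, and then by the order chosen on $F$.

If $h\in H^0(X,nB)$ has order $j$ along $F$, then $j\le Cnr^{2^k-1}$ by \eqref{mult}. This bounds
$\alpha_i(h)$ for $i>k$. The initial form of $h$ along $F$ is a form of degree $j$ in
$z_{k+1},\dots,z_d$. Its coefficients lie in $H^0(F,nB|_F)$, because $\phi$ is smooth at the points
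of codimension one of $F$. This bounds $\alpha_i(h)$ for $i\le k$.
\end{proof}

\begin{cor}\label{small}
Let $(X,B)\in\cF(d,1,r)$ with $M=0$ and $B$ ample, and set $R=r^{2^d-d-1}$. Then
\begin{enumerate}
\item $B^d\le CR$;
\item $|-qK_X|$ is birational for some positive integer $q$ with $qB^d\le CR$.
\end{enumerate}
\end{cor}
\begin{proof}
Only (2) needs proof. We pass from exponents to jets, in the spirit of \cite{Ito}. Fix $n$ large
and divisible. The set $\Gamma_n$ of exponents $\alpha(h)$ has at least $cn^dB^d$ elements. It lies
in a grid with at most $Cn^dR$ points, each side of which has at least $n$ points. By the
Schwartz--Zippel lemma, a non-zero polynomial of degree at most $s$ vanishes at no more than
$Csn^{d-1}R$ points of the grid. So there is $s\ge n\epsilon$, where $\epsilon=cB^d/R$, such that no
non-zero polynomial of degree at most $s$ vanishes on $\Gamma_n$.

Choose $h_j\in H^0(X,nB)$ so that the square matrix $(\alpha(h_j)^\beta)_{j,\,|\beta|\le s}$ is
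invertible. Then $\det\big((z\partial_z)^\beta h_j\big)\ne0$, because its coefficient at
$z^{\sum\alpha(h_j)}$ is non-zero. Hence $nB$ separates $s$-jets on a dense open set, and there the
Seshadri constant of $B$ is at least $\epsilon$.

Let $q=\lceil2d/\epsilon\rceil$, and let $\sigma$ be the blow-up of two points of this open set.
Then $(q+1)\sigma^*B-d(E_1+E_2)$ is nef and big. By Kawamata--Viehweg vanishing,
$H^1(-q\sigma^*K_X-E_1-E_2)=0$, so $|-qK_X|$ separates the two points. Finally $qB^d\le CR$ by (1).
\end{proof}

\section{Local results}
\subsection{The order of magnitude}
We keep the notation of Subsection \ref{curve}.

\begin{prop}\label{rough}
Let $f\colon(X,B)\to Z$ be of type $(d,r)$ and as in Lemma \ref{dlt}. Then $l\le Cr^{2^d-1}$. If the
generic fibre is not klt, or if $B$ is not big over $Z$, then $l\le Cr^{2^{d-1}-1}$.
\end{prop}
\begin{proof}
If $d=0$ then $l=1$. We argue by induction on $d$.

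\noindent\textbf{The generic fibre is not klt.}
As in \cite{FG}, we restrict to an lc centre. Let $S$ be a horizontal component of
$\lfloor B\rfloor$, with Stein factorisation $S\to Z'\to Z$. There is an lc centre over $o$, so by
\cite[Theorem 4.40]{Kol} there is one contained in $S$. It lies over a point $o'\in Z'$. By
Theorem \ref{known}(5), the ramification index $e$ of $Z'\to Z$ at $o'$ is at most $C$.

Let $\omega_S$ be the Poincar\'e residue of $\omega$. Adjunction gives the dlt pair
$(S,-\frac1r(\omega_S)+\nu(t|_S))$, which has an lc centre over $o'$. So $S\to Z'$ has type
$(d-1,r)$, and its invariant \eqref{nu} at $o'$ is $e\nu$. Thus $l\le e\,l_{o'}\le Cr^{2^{d-1}-1}$.

\noindent\textbf{The generic fibre is klt.}
Multiplying $\omega$ by a power of $t$, we may assume $\nu>0$. Then $a_\omega(E)>0$ for all $E$. By
Theorem \ref{recent}(1), for small $\eta>0$ the pair $(X,(1+\eta)B)$ has a good minimal model $X'$
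over $Z^\circ=Z\setminus\{o\}$. This gives a contraction $\phi\colon X'\to Y^\circ$ with
$B'=\phi^*\Gamma$, where $\Gamma\ge0$ is ample over $Z^\circ$. Let $k=\dim Y^\circ-1$, so that $k=d$
exactly when $B$ is big over $Z$. It suffices to prove $l\le Cr^{2^k-1}$.

Extend $\phi$ to models that are projective over $Z$, and apply the canonical bundle formula to
$\phi$ and the boundary $-\frac1r(\omega)$. The generic fibre of $\phi$ is klt with zero boundary,
and its Cartier index $m$ divides $r$. Choose $\psi$ with $mK_{X'}+(\psi)=0$ on this fibre. Then
$g=\psi^{r/m}/\varphi$ comes from $Y^\circ$. The formula written with $m$ and $\psi$ gives
$$K_Y+B_Y+M=\tfrac1r(g)$$
on every model $Y$ of the base. Here $M$ is b-nef, and $pM$ is b-Cartier with $p=p(d)$ by
Theorem \ref{recent}(2). So the generalised log discrepancies $a_Y(E)$ lie in $\frac1{pr}\Z$.

By definition, $a_Y(E)$ is the minimum of $a_\omega(E')/e$ over the divisors $E'$ such that
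$\ord_{E'}$ restricts to $e\ord_E$. A non-trivial restriction of a divisorial valuation is
divisorial. Hence $a_Y(E)>0$ for all $E$, and
$$\nu=\min_{E\text{ over }o}\ a_Y(E)/\ord_Et .$$
Moreover $B_{Y^\circ}\ge\Gamma$, so a general fibre $F$ of $Y^\circ\to Z^\circ$ belongs to $\cF(k,p,pr)$.

Take a log resolution $Y$, projective over $Z$, on which $M$ descends. Let $\Delta$ be the reduced
divisor formed by the fibre over $o$, the support of $B_Y$ and the exceptional divisors over
$Y^\circ$. Let $V$ and $H$ be given by Lemma \ref{ample}. Summing over the components $S$ of the fibre
of $V$ over $o$, and using Proposition \ref{box}, we get
$$c\sum_S\ord_St\le\sum_S(\ord_St)\,H^k\cdot S\le\vol(\lceil B_{Y^\circ}\rceil|_F)\le Cr^{2^k-1}.$$
Let $\nu'=\min_Sa_Y(S)/\ord_St\ge\nu$. Then $B_V+\nu'(t)\le\Delta_V$, and $(V,\Delta_V+M)$ is
generalised lc, so $\nu'=\nu$. Hence $l$ divides $p\ord_St$ for some $S$.
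\end{proof}

\subsection{Large denominators are toric}
We first translate Definition \ref{adm} into the language of polytopes.

\begin{lem}\label{dict}
Let $w\in\Z_{>0}^{e+1}$ be primitive, with $1\le e\le d$. Then $w\in\cW_d(r)$ if and only if there are
a lattice $\Lambda$ of rank $d$, a finite set $\cV\subset\Lambda^\vee$ with $0$ in the interior of its
convex hull, and affinely independent points $m_1,\dots,m_{e+1}\in\Lambda$ such that
$$\sum w_im_i=0,\qquad\langle m_i,v\rangle\ge-r\quad\text{for all $i$ and all }v\in\cV.$$
\end{lem}
\begin{proof}
Given these data, $v\mapsto(r+\langle m_i,v\rangle)_i$ maps $\Lambda^\vee_{\mathbb R}$ onto the hyperplane
\eqref{hyp}. It sends $0$ to $(r,\dots,r)$ and $\cV$ to non-negative integer solutions. Conversely, take
$\Lambda=(\Z^{e+1}/\Z w)\oplus\Z^{d-e}$, and let the $m_i$ be the classes of the basis vectors. Let $\cV$
consist of the forms $\alpha-(r,\dots,r)$, for $\alpha$ a non-negative integer solution, and of the
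coordinate forms of $\Z^{d-e}$ with both signs.
\end{proof}

\begin{prop}\label{toric}
Let $(X,B)$ be a projective klt pair of dimension $d\ge1$, where $B=-\frac1r(\omega)$ is effective and
big. Let $G$ be a finite cyclic group of automorphisms of $X$ that acts on $\omega$ through a character
$\chi$. Then either $|G|\le Cr^{2^d-2}$, or the order of $\chi$ divides $|w|$ for some $w\in\cW_d(r)$.
\end{prop}
\begin{proof}
The group acts on the ample model of $B$, so we may assume that $B$ is ample. Put
$\deg D=D\cdot B^{d-1}$ and $R=r^{2^d-d-1}$.

\noindent\textsl{Step 1. Invariant functions have large degree.}
Take an equivariant log resolution $Y$, and let $\Delta$ be the reduced divisor formed by the
exceptional divisors and the strict transform of $\Supp B$. The big divisor $K_Y+\Delta$ is the
pull-back of the log canonical divisor of an lc pair on $Y/G$ with standard coefficients. By
Theorem \ref{known}(2), the field $\C(X)^G$ is generated by functions whose polar divisors on $X$ are
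$\preceq CrB$.

Let $h\in\C(X)^G$ be non-constant, and complete it to a transcendence basis with $d-1$ of these
generators. The resulting map $X\dashrightarrow(\PP^1)^d$ has degree at least $|G|$. On a resolution,
this degree is the intersection number of the $d$ polar divisors. By \eqref{neg} it is at most
$(Cr)^{d-1}\deg(h)_\infty$. Thus
\begin{equation}\label{inv}
\deg(h)_\infty\ge\delta:=c|G|/r^{d-1}.
\end{equation}
Since $r^{d-1}R=r^{2^d-2}$, we may assume from now on that $\delta/R$ is larger than any prescribed
constant depending only on $d$.

\noindent\textsl{Step 2. Construction of a torus.}
Take a basis of eigenvectors of the space $H^0(X,-qK_X)$ of Corollary \ref{small}. Its ratios
$y_1,\dots,y_N$ are semi-invariant, they generate $\C(X)$, and $\deg(y_i)_\infty\le CR$. We may assume
that $y_1,\dots,y_d$ are algebraically independent. Let
$\Omega=d\log y_1\wedge\dots\wedge d\log y_d$, and let $\Sigma$ be the reduced divisor supported on
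$(y_1),\dots,(y_d)$ and $(\Omega)$. The poles of $\Omega$ are simple and lie on the divisors $(y_i)$,
and $\deg(\Omega)=\deg K_X<0$. Hence $\deg\Sigma\le CR$.

Let $h$ be either one of the $y_j$, or a semi-invariant function whose divisor is supported in
$\Sigma$. Write $d\log h=\sum_{i\le d}c_i\,d\log y_i$. The functions $c_i$ are $G$-invariant. Each
$c_i\Omega$ has at most simple poles, contained in $\Sigma\cup\Supp(h)$. So $\deg(c_i)_\infty\le CR$,
and $c_i$ is constant by \eqref{inv}. Taking residues gives $(h)=\sum c_i\cdot(y_i)$. The divisors
$(y_1),\dots,(y_d)$ are linearly independent, so $c_i\in\Q$. We have shown:
\begin{equation}\label{mon}
\text{a positive power of $h$ is a constant times a monomial in }y_1,\dots,y_d.
\end{equation}
In particular $y_1,\dots,y_N$ generate a free subgroup $\Lambda$ of rank $d$ in $\C(X)^*/\C^*$. A basis
$x_1,\dots,x_d$ of $\Lambda$ defines a birational map from $X$ to a torus $T$, on which $G$ acts by
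translations. Up to a constant, $\Omega=d\log x_1\wedge\dots\wedge d\log x_d$.

\noindent\textsl{Step 3. Every prime divisor of $T$ appears on $X$.}
Suppose that one does not. Then none of its $G$-translates does. Let $h$ be a Laurent polynomial
defining their union. It is semi-invariant, because translations preserve its set of exponents. Let
$E\not\subset\Sigma$ be a prime divisor of $X$. At the generic point of $E$ the map
$X\dashrightarrow T$ is defined and \'etale, hence a local isomorphism. So $\ord_Eh=0$. Then
\eqref{mon} shows that $h$ is a unit on $T$, a contradiction.

Since $B\ge0$, it follows that $\omega=\Omega^r/g$ for a Laurent polynomial $g$. Let $\cA$ be its set of
exponents. The group $G$ acts on $x^m$ through $\chi^{-1}$ for every $m\in\cA$. So $\cA$ lies in a coset
of the lattice $\Lambda^G$ of invariant monomials.

\noindent\textsl{Step 4. The exponents of $g$.}
We bound the height of the terms of $g$ by differentiating, as in \cite{BM}. In this step $E$ runs over
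the prime divisors of $X$. The formula
$$\|m\|=\deg(x^m)_\infty=\tfrac12\sum_E|\langle m,v_E\rangle|\deg E$$
defines a norm on $\Lambda_{\mathbb R}$. By \eqref{inv}, $\|m\|\ge\delta$ for $0\ne m\in\Lambda^G$. By
Mahler's transference theorem \cite[Chapter VIII]{Cas} there are $d$ independent linear forms $\psi_i$,
integral on $\Lambda^G$, with $|\psi_i(m)|\le d!\,\|m\|/\delta$.

Let $D$ be the diameter of $\cA$. For $m_0\in\cA$, each function $\psi_i(m-m_0)$ takes at most
$d!\,D/\delta$ non-zero values on $\cA$. Taking the product of the corresponding linear factors, we see
that Lemma \ref{deriv} applies with $j=d\cdot d!\,D/\delta$.

Principal divisors have degree zero. For $E\not\subset\Sigma$ we have $v_E=0$ and $\ord_Eg=r\mult_EB$.
Therefore
\begin{align*}
D&\le-\sum_{E\subset\Sigma}\min_{m\in\cA}\langle m,v_E\rangle\deg E
\le\sum_{E\subset\Sigma}\big(j\,a_\Omega(E)-\ord_Eg\big)\deg E\\
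&\le j(\deg\Sigma+\deg K_X)+r\deg B\le CR\,(j+r).
\end{align*}
As $\delta/R$ is large, this gives $j\le\frac12(j+r)$, that is, $j\le r$. Since $a_\omega(E)\le1$ for
$E\subset X$, Lemma \ref{deriv} now gives
$$\langle m,v_E\rangle\ge-r\qquad\text{for all }m\in\cA\text{ and }E\subset X.$$

\noindent\textsl{Step 5. Conclusion.}
Every non-constant monomial has a pole on $X$, so $0$ is interior to the convex hull of the $v_E$. The
toric valuation of a primitive $v\in\Lambda^\vee$ has log discrepancy
$-\frac1r\min_{m\in\cA}\langle m,v\rangle$, which is positive because $(X,B)$ is klt. So $0$ is also
interior to the convex hull of $\cA$. By Carath\'eodory's theorem there are affinely independent
vertices $m_1,\dots,m_{e+1}$ of this polytope and a primitive positive relation $\sum w_im_i=0$. Then
$\chi^{|w|}=1$, and $w\in\cW_d(r)$ by Lemma \ref{dict}.
\end{proof}

\begin{teo}\label{dicho}
For an lc-trivial fibration of type $(d,r)$ with $d\ge1$, and for every $P$, either $l_P\le Cr^{2^d-2}$
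or $l_P$ divides $|w|$ for some $w\in\cW_d(r)$.
\end{teo}
\begin{proof}
Take $(X,B)\to Z$ as in Lemma \ref{dlt}. Since $2^{d-1}-1\le2^d-2$, by Proposition \ref{rough} we may
assume that the generic fibre is klt and that the horizontal part $B^h$ is big over $Z$.

\noindent\textsl{Step 1.}
As in \cite{LX}, we arrange that $f^*o=mS$, $B=S+B^h$ and $(X,S)$ is plt. Let $S_0$ be a component of
$\lfloor B\rfloor$. By \cite[Theorem 3.4]{Bir12}, a $(K_X+B-\eta S_0)$-MMP over $Z$ contracts the other
components of the fibre. After this, $(X,B-\eta S_0)$ is klt, so $X$ is of Fano type over $Z$.

On a log resolution $\pi\colon Y\to X$, with crepant boundary $B_Y$, write $\pi^*B^h\sim_{\Q,Z}A+N$. Here
$A$ is a general ample divisor, $N\ge0$, and all the supports together have simple normal crossings. Put
$$\Gamma_Y=B_Y+\eta(A+N-\pi^*B^h)+\gamma\cdot(t),$$
where $\gamma$ is chosen so that the largest coefficient over $o$ is $1$. Perturb the vertical
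coefficients of $N$ and take $\eta$ small. Then exactly one component $S$ of $\Gamma_Y$ has coefficient
$1$, and $S$ is an lc place of $(X,B)$. If $S\ne S_0$, extract $S$ and then contract $S_0$ by an MMP over
$Z$. None of these operations changes the generic fibre. On the resulting $\Q$-factorial model,
$\Gamma_Y$ induces an effective plt boundary with reduced part $S$. So $(X,S)$ is plt.

\noindent\textsl{Step 2.}
Let $X'$ be the normalised base change by $t=s^m$. The cover $X'\to X$ is \'etale in codimension one,
with group $G=\mu_m$. The fibre $S'=(s)$ is reduced and connected, and $(X',S')$ is plt. So $S'$ is normal
and irreducible, and $G$ acts faithfully on it.

The number $rm\nu=ra_\omega(S)$ is an integer. Let $\omega_0$ be the residue of $s^{-rm\nu}\omega$ along
$S'$. By adjunction, $B_0=-\frac1r(\omega_0)$ is effective and $(S',B_0)$ is lc. The divisor $B_0$ is at
least the pull-back of $B^h$, so it is big by semicontinuity. The group $G$ acts on $\omega_0$ through
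$\zeta\mapsto\zeta^{-rm\nu}$, and this character has order $l$.

If $(S',B_0)$ is klt, we conclude by Proposition \ref{toric}. Otherwise consider the fibration
$(S'\times\mathbb A^1_s)/G\to\mathbb A^1_t$ with the $G$-invariant form
$s^{rm\nu}\omega_0\wedge(ds/s)^r$. It has type $(d,r)$, its generic fibre is not klt, and its invariant
\eqref{nu} at the origin is $\nu$. So $l\le Cr^{2^{d-1}-1}$ by Proposition \ref{rough}.
\end{proof}

\subsection{The toric denominators}

\begin{lem}\label{sylv}
If $r>(d+1)^2$ and $w\in\cW_d(r)$ has $e+1$ entries, then $|w|\le L_e(r)\le L_d(r)$.
\end{lem}
\begin{proof}
Assume $w_1\ge\dots\ge w_{e+1}$. Put $n=|w|$ and $x_i=w_i/(nr)$, so that $\sum x_i=1/r$. For
$b\in\Z^{e+1}$ put $\beta=b-(\sum b_i)w/n$. These vectors form a lattice, and
\begin{equation}\label{free}
\beta_i>-x_i\text{ for all }i\ \Longrightarrow\ \beta=0 .
\end{equation}
Indeed, for every non-negative integer solution $\alpha$ of \eqref{hyp}, the integer
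$\sum(\alpha_i-r)b_i=\sum\alpha_i\beta_i$ is greater than $-1$, hence non-negative. By
Definition \ref{adm}, $b$ is then proportional to $w$.

Consider the following three sublattices, each identified with its projection to the first $j$
coordinates.
\begin{enumerate}
\item[(a)] For $1\le j\le e$, the sublattice given by $b_i=0$ for $i>j$. Its covolume is $r\sum_{i>j}x_i$.
\item[(b)] For $j=e$, the whole lattice. Its covolume is $1/n$.
\item[(c)] If $w_e=w_{e+1}$ and $e\ge2$, for $j=e-1$, the sublattice given by $b_e=b_{e+1}$. Its covolume
is $2/n$, because the vectors with $\sum b_i=0$ form a sublattice of index $n$ and covolume $2$.
\end{enumerate}
In each case the coordinates $\beta_i$ with $i>j$ all have the same sign, and we can make them
non-negative by changing $\beta$ to $-\beta$. By \eqref{free}, the box $|\beta_i|<x_i$, $i\le j$, contains
no non-zero lattice point. By Minkowski's theorem, $x_1\cdots x_j$ is at most the covolume.

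Put $s_j=1/\sum_{i>j}x_i$ and $q_j=r/(x_1\cdots x_j)$, so that $s_0=q_0=r$. Then (a), (b) and the
definitions give
\begin{equation}\label{ps}
r\le s_j\le q_j,\qquad w_e\le q_{e-1},\qquad nr=(w_e+w_{e+1})s_{e-1}.
\end{equation}
If $w_e=w_{e+1}$, then $nr\le2q_{e-1}$. This is (c) for $e\ge2$, and it is clear for $e=1$.

We prove by induction on $j\le e-1$ that
\begin{equation}\label{ind}
s_j(2q_j-1)\le u_{j+1}(2u_{j+1}-1).
\end{equation}
Since $s_j\le q_j$, this inequality implies $s_j\le u_{j+1}$, and then $s_jq_j\le u_{j+1}^2$. For $j=0$
it is an equality. Let $j\ge1$, $u=u_j$ and $\rho=q_j/s_j\ge1$. From $1/s_{j-1}=x_j+1/s_j$ and
$x_j=q_{j-1}/q_j$ we get
\begin{equation}\label{rec}
q_j=s_{j-1}(q_{j-1}+\rho)\le u(u+\rho).
\end{equation}
Also $x_j\ge1/((d+1)s_{j-1})$, so $q_j\le(d+1)u^2$. The left side of \eqref{ind} is $q_j(2q_j-1)/\rho$.
If $\rho\ge(d+1)^2$, it is at most $2u^4$, which suffices. Otherwise it is at most
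$u(u+\rho)(2u(u+\rho)-1)/\rho$. This function of $\rho$ decreases for $1\le\rho\le u-1$, and
$(d+1)^2\le u-1$. Its value at $\rho=1$ is the right side of \eqref{ind}.

If $w_{e+1}<w_e$, then $nr\le(2q_{e-1}-1)s_{e-1}\le u_e(2u_e-1)$. If $w_{e+1}=w_e$, then
$nr\le2q_{e-1}\le2u_e^2/r\le u_e(2u_e-1)$.
\end{proof}

\begin{lem}\label{real}
Fix $\Lambda$ and $\cV$ as in Lemma \ref{dict}. Suppose that $w^{(1)},\dots,w^{(N)}$ all arise from this
$\Lambda$ and this $\cV$, and let $l_j$ divide $|w^{(j)}|$. Then there are an lc-trivial fibration of type
$(d,r)$ over $\PP^1$ and points $o_j\in\PP^1$ such that $\mult_{o_j}M_Z\equiv-1/(rl_j)\pmod\Z$. Its
general fibre is a toric variety with a boundary of Cartier index exactly $r$.
\end{lem}
\begin{proof}
Let $W$ be the projective toric variety of the face fan of the convex hull of $\cV$. Let $\cA$ be the
finite set of $m\in\Lambda$ with $\langle m,v\rangle\ge-r$ for all $v\in\cV$. For $m\in\cA$, the tensor
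$x^m\Omega^{-r}$ is a section of $-rK_W$.

Choose distinct points $o_j$ on the affine line with coordinate $z$. For each $j$, dropping the index,
let $m_i$ be the points attached to $w$, and choose integers $c_i$ with $\sum c_iw_i=|w|/l$. Choose
functions $\phi_m\in\C(z)$, for $m\in\cA$, such that at each $o_j$ the function $\phi_{m_i}$ has order
$c_i$ and all the other $\phi_m$ have very large order. On $X=W\times\PP^1$ put
$$g=\sum_{m\in\cA}\phi_mx^m,\qquad\omega=(\Omega\wedge dz)^r/g,\qquad B=-\tfrac1r(\omega).$$
Then $B$ is effective on the generic fibre.

Let $t=z-o_j$. Since the $m_i$ are affinely independent, there is $v\in\Lambda^\vee_\Q$ with
$c_i=1/l+\langle m_i,v\rangle$ for all $i$. Make a base change $t=s^n$, with $n$ divisible, and the
substitution $x^m\mapsto t^{-\langle m,v\rangle}x^m$. Then $g$ becomes $t^{1/l}(g_0+sg_1)$, where $g_1$ is
regular at $s=0$ and the exponents of $g_0$ are exactly the $m_i$. Up to a constant,
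$$\omega=t^{r-1/l}\omega',\qquad\omega'=(\Omega\wedge ds/s)^r/(g_0+sg_1).$$

Lemma \ref{deriv} applies to $g_0$ with $j=1$, and $\min_i\langle m_i,v_E\rangle\le0$ for every $E$. Hence
$(W,-\frac1r(\Omega^r/g_0))$ is lc. By inversion of adjunction, the boundary $-\frac1r(\omega')$ is lc near
the fibre $s=0$, which it contains with coefficient one. So the generic fibre is lc, and $\nu=1-1/(rl)$.
Finally $g_0$ defines a non-empty smooth hypersurface of the torus. So $B$ has a horizontal component of
coefficient $1/r$, and the Cartier index of the fibre is $r$.
\end{proof}

\begin{ex}\label{exa}
Let $r\ge2$, $u=u_d$ and $a_i=u_i+1$ for $i<d$. By induction, $\sum_{i<d}1/a_i=1/r-1/u$ and
$A:=a_1\cdots a_{d-1}=u/r$. Consider
$$W=\PP(2u/a_1,\dots,2u/a_{d-1},1,1)$$
with coordinates $x_1,\dots,x_{d-1},y,z$. The weights add up to $2A$, so $-rK_W=\mathcal O(2u)$. Dividing
the monomials of degree $2u$ by $(x_1\cdots x_{d-1}yz)^r$, we obtain lattice points as in Lemma \ref{dict},
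where $\cV$ is the set of ray generators of $W$.

Since $A\equiv1\pmod r$, the number $k=(u-A+1)/r$ is an integer. It is coprime to $A$, and $k>(1-1/r)A$.
For $1\le b\le rA$ and $1\le b'\le rk$ take the monomials
$$x_1^{a_1},\ \dots,\ x_{d-1}^{a_{d-1}},\qquad y^{u+b}z^{u-b},\qquad x_1\cdots x_{d-1}\,y^{rk-b'}z^{rk+b'}.$$
Their exponents are affinely independent. With $n=Ab'+kb$, the point $(r,\dots,r)$ has the barycentric
coordinates
$$\frac{ub'+(u-A)b}{a_i\,n}\quad(i<d),\qquad\frac{b'}n,\qquad\frac bn .$$
Since $a_i$ divides $u$ and $A$, we obtain $w\in\cW_d(r)$ with
\begin{equation}\label{fam}
|w|=(Ab'+kb)/\gcd(b,b').
\end{equation}

Now replace the last two monomials by $y^{2u}$ and $yz^{2u-1}$. The barycentric coordinates become
$$\frac r{a_i}\quad(i<d),\qquad\frac{u-1}{A(2u-1)},\qquad\frac u{A(2u-1)} .$$
So in this case $|w|=A(2u-1)=L_d(r)$. For $d=1$ this is the tangency of order $2r-1$ in \cite{Flo13}.
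\end{ex}

\begin{lem}\label{all}
Keep the notation of Example \ref{exa}, and let $l$ be a positive integer. Put $J=2$ if $l$ is a prime
power. Otherwise put $J=4^\kappa+1$, where $\kappa$ is the number of primes dividing $l$. If $3J<2r$ and
$l<(2r-J)Ak$, then $l$ divides one of the numbers \eqref{fam}.
\end{lem}
\begin{proof}
Let $n$ be the least multiple of $l$ that is greater than $JAk$. By hypothesis $\theta=n/(Ak)$ lies in
$(J,2r-J)$. The integer solutions of $Ab'+kb=n$ form a sequence $(b,b')=(b_0+iA,\,b'_0-ik)$, $i\in\Z$. A
solution is in the allowed range if
$$\max(0,\theta-r)<b/A<\min(r,\theta).$$
This interval has length greater than $J$, so $J$ consecutive values of $i$ are allowed. Since
$\gcd(A,k)=1$, a given prime divides $\gcd(b,b')$ for at most one class of $i$ modulo that prime. So
$\gcd(b,b')$ is coprime to $l$ for some allowed $i$. This is clear if $l$ is a prime power. In general,
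inclusion--exclusion leaves at least $2^{-\kappa}J-2^\kappa>0$ values of $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Lemmas \ref{dict} and \ref{real}, every divisor of $|w|$ with $w\in\cW_d(r)$ occurs as $l_P$.

Fix $d$ and let $r\to\infty$. Then $2rAk\sim L_d(r)$. By the divisor bound, the integer $J$ of
Lemma \ref{all} is $r^{o(1)}$, uniformly for $l\le L_d(r)$. So for $r$ large, every
$l\le(1-\varepsilon)L_d(r)$ divides $|w|$ for some $w\in\cW_d(r)$. This proves (3).

For $r$ large this applies in particular to every $l\le Cr^{2^d-2}$. Hence in both alternatives of
Theorem \ref{dicho} the integer $l_P$ divides some $|w|$, which proves (1). Part (2) follows from (1),
Lemma \ref{sylv} and Example \ref{exa}.
\end{proof}

\section{Global results}

\begin{proof}[Proof of Theorem \ref{global} (1)]
Combine \eqref{Nlcm} with parts (1) and (2) of Theorem \ref{local}.
\end{proof}

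\begin{proof}[Proof of Theorem \ref{global} (2)]
We use the notation of Example \ref{exa}. Since $r\ge4$, Lemma \ref{all} shows that every prime power less
than $(2r-2)Ak$ divides one of the numbers \eqref{fam}. Moreover
$$(2r-2)Ak>2(1-1/r)^2u^2/r>(1-1/r)^2L_d(r).$$
All the corresponding vectors $w$ come from the same toric variety $W$. By Lemma \ref{real} there is a single
fibration over $\PP^1$ whose moduli part has, for each of these prime powers $l$, a coefficient with
denominator $rl$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global} (3)]
By the prime number theorem, $\log\lcm\{l:l\le x\}\sim x$. So (1) and (2) give
$\log N_d(r)\sim L_d(r)\sim2r^{2^d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global} (4)]
For $d=2$ we have $A=r+1$ and $k=r$, so the integers in the statement are the numbers \eqref{fam}. Their
least common multiple divides $N_2(r)/r$, and it is divisible by every prime power less than $2r(r^2-1)$.
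By (1), it remains to show that a prime power $n\ge2r(r^2-1)$ that divides $|w|$, with $w\in\cW_2(r)$, is
one of these integers.

By Lemma \ref{sylv} we have $n=|w|$, and $w$ has three entries $w_1\ge w_2\ge w_3$. We use the notation of
the proof of that lemma, with $\rho=q_1/s_1$. Formula \eqref{rec} gives $1/x_1=r+\rho$, so $1\le\rho\le2r$.
Then \eqref{ps} gives $n\le2r(r+\rho)^2/\rho$. For $r$ large this forces $\rho<2$. Hence $x_1>1/(r+2)$ and
$w_3\le w_2<r(r+2)$.

By Definition \ref{adm}, some non-negative integer solution $\alpha$ of \eqref{hyp} has $\alpha_1>r$. Since
$\alpha_1x_1\le1$, we have $\alpha_1=r+1$. Put $k_i=r+1-\alpha_i\le r+1$. Then \eqref{hyp} becomes
$$n=k_2w_2+k_3w_3 .$$
As $n>r(r+1)(r+2)$, both $k_2$ and $k_3$ are positive. A common factor of $w_2$ and $w_3$ would divide $n$,
and hence $w_1$. So $\gcd(w_2,w_3)=1$.

The projection $\alpha'\mapsto\alpha'-\alpha'_1\big(\alpha-(r,r,r)\big)$ sends non-negative integer solutions
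of \eqref{hyp} to non-negative integer solutions with first entry $0$. It sends $(r,r,r)$ to
$(0,rk_2,rk_3)$. So on the line $\alpha_1'=0$ there are such solutions on both sides of this point. Therefore
$$w_3\le rk_2,\qquad w_2\le rk_3 .$$
These are not both equalities, because $w_2$ and $w_3$ are coprime. Thus $n<2rk_2k_3$, which gives
$k_2k_3\ge r^2$ and $k_2,k_3\in\{r,r+1\}$.

If $k_2=k_3$, then $k_2$ divides $n$ and $k_2^3<n<2k_2^3$. This is impossible, because $n$ is a prime power.
Hence $\{k_2,k_3\}=\{r,r+1\}$, and $n$ has the required form.
\end{proof}

\end{document}
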